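\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Db}{\mathcal{D}^b_{\mathbf{Coh}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}

\title{Asymptotic Cohomological Functions on Compact K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the theory of asymptotic cohomological functions to compact K\"ahler manifolds that may have no divisors. On every compact K\"ahler manifold, these functions depend only on the integral Chern class of the line bundle. Suppose that some K\"ahler class has rational periods on spheres. Then they are homogeneous and locally Lipschitz on the whole N\'eron--Severi space, and twisting by a coherent complex acts through the ranks of its cohomology sheaves. The proofs replace meromorphic sections by Poincar\'e series with coefficients in a finite von Neumann algebra.
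\end{abstract}

\section{Introduction}

Let $\cur{L}$ be a line bundle on a connected compact complex manifold $X$ of dimension $d\geq 1$. Its asymptotic cohomological functions are
\[
\widehat{h}^i(X,\cur{L})=\limsup_{m\to\infty}\frac{h^i(X,\cur{L}^{\otimes m})}{m^d/d!}.
\]
For projective $X$, K\"uronya \cite{Kur} showed that they depend only on the numerical class of $\cur{L}$ and extend to continuous homogeneous functions on $\NS(X)_{\R}$. He also showed that inserting a coherent sheaf multiplies them by its rank. Li \cite{Li} studied the last property for bounded complexes on proper schemes, and used it to reduce questions about limits to the structure sheaf of the reduced scheme.

These results rest on the fact that an algebraic vector bundle becomes trivial after a divisor is removed. The difference between two bundles of the same rank is then carried by a divisor, where cohomology grows like $m^{d-1}$. A non-projective manifold may have no divisors, and its bundles need not have meromorphic sections. The functions $\widehat{h}^i$ can still be non-zero, as one sees from indefinite line bundles on tori. Demailly \cite{Dem10} took up the theory for compact complex manifolds and proved Lipschitz continuity on the subspace of $\NS(X)_{\R}$ spanned by divisors. As far as we know, no comparable result was available for $0<i<d$ in the remaining directions, even for a twist by a topologically trivial line bundle. Our first theorem treats such twists on every K\"ahler manifold.

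\begin{Theorem}\label{pic0}
Let $X$ be a compact K\"ahler manifold. Then $\widehat{h}^i(X,\cur{L})$ depends only on $c_1(\cur{L})\in H^2(X,\Z)$.
\end{Theorem}

For the rest of the theory we weaken Kodaira's criterion for projectivity.

\begin{Definition}
A compact K\"ahler manifold $X$ is \emph{spherically rational} if it has a K\"ahler form $\omega$ such that $\int_{S^2}f^*\omega$ is rational for every smooth map $f\colon S^2\to X$.
\end{Definition}

Projective manifolds, complex tori and aspherical K\"ahler manifolds have this property. It passes to products and to submanifolds. It also passes to any manifold with a projective morphism to $X$, by adding a large multiple of the pullback of $\omega$ to a relatively ample class. So it holds for Voisin's blow-ups of tori, which do not have the homotopy type of a projective manifold \cite{Voi}. Finally, it holds whenever all holomorphic $2$-forms on $X$ have zero periods on spheres. Indeed, $H^{1,1}(X,\R)$ then surjects onto the dual of the space of spherical homology classes, and the image of the K\"ahler cone is open.

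Fix a norm on $H^{1,1}(X,\R)$, and write $\|\M\|=\|c_1(\M)\|$ for a line bundle $\M$.

\begin{Theorem}\label{formula}
Let $X$ be spherically rational and let $\cur{F}^\bullet\in\Db(\cur{O}_X)$. There is a constant $C$ such that
\[
\Big|h^i(X,\cur{F}^\bullet\otimes\M)-\sum_{s+t=i}\rank\cur{H}^t(\cur{F}^\bullet)\cdot h^s(X,\M)\Big|\leq C\frac{m^d}{\log m}
\]
for all $i$, all $m\geq2$ and all line bundles $\M$ with $\|\M\|\leq m$.
\end{Theorem}

\begin{Theorem}\label{continuity}
Let $X$ be spherically rational. There is a constant $C$ such that
\begin{equation}\label{lip}
|h^i(X,\M)-h^i(X,\M')|\leq Cm^{d-1}\|c_1(\M)-c_1(\M')\|+C\frac{m^d}{\log m}
\end{equation}
whenever $m\geq 2$ and $\|\M\|,\|\M'\|\leq m$. Consequently $\widehat{h}^i(X,\cur{L})$ depends only on the real Chern class of $\cur{L}$, and it extends to a locally Lipschitz function on $\NS(X)_{\R}$ that is positively homogeneous of degree $d$.
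\end{Theorem}

Both theorems descend along generically finite maps (Theorem \ref{descent}). They therefore also apply to Kummer manifolds, which can be simply connected and non-projective. We do not decide whether the limsups are limits. We also do not know whether these two theorems hold for every compact K\"ahler manifold. For instance, our hypothesis excludes projective bundles over a very general K3 surface.

The idea is to enlarge the coefficients. We construct a holomorphic bundle $\cur{P}$ on $X$ whose fibers are modules of dimension one over a finite von Neumann algebra, and which behaves like an ample line bundle. Its sections are operator-valued and have no zero divisor in the usual sense. Their small singular values play the role of the divisor.

Several ingredients are borrowed. The central extension of $\pi_1(X)$ acting on a line bundle over the universal cover appears in Gromov's work \cite{Gro}, and the use of Poincar\'e series of integrable sections follows \cite{Gro,Kol}. Lemma \ref{witten} combines Witten's deformation \cite{Wit} with the localization at scale $m^{-1/2}$ from Demailly's proof of the holomorphic Morse inequalities \cite{Dem85}.

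Section \ref{vn} bounds the cohomology of the cone of an operator-valued morphism, and Section \ref{cover} constructs the morphisms that we need. We prove Theorem \ref{formula} in Section \ref{complexes}, and Theorems \ref{pic0} and \ref{continuity} in Section \ref{invariance}.

\section{Bundles over a von Neumann Algebra}\label{vn}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $d$. From now on $m\geq 2$ is a real number and $\M$ is a line bundle with $\|\M\|\leq m$. We give $\M$ a metric with harmonic curvature, so that its curvature is $O(m)$. Constants never depend on $m$ or $\M$.

Let $\N$ be a von Neumann algebra with a faithful normal trace $\tau$ such that $\tau(1)=1$, and let $L^2\N$ be its Hilbert space completion. We write $\Tr=\operatorname{tr}\otimes\tau$ on matrices over $\N$. L\"uck's dimension \cite[Chapter 6]{Luck} assigns to every right $\N$-module a number $\dim_\N\in[0,\infty]$, namely the supremum of the dimensions of its finitely generated projective submodules. It is additive in short exact sequences, and $\dim_\N p\N^r=\Tr p$ for a projection $p\in M_r(\N)$. Each element of $L^2\N/\N$ is killed by projections of trace arbitrarily close to $1$, so this module has dimension $0$. Hence $\dim_\N p(L^2\N)^r=\Tr p$ as well.

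For a map $f\colon K\to K'$ of bounded complexes of $\N$-modules, put
\[
b(f)=\sum_i\dim_\N H^i(\operatorname{cone}f).
\]
By additivity, $\dim_\N H^i(K)$ and $\dim_\N H^i(K')$ differ by at most $b(f)$, and $b(gf)\leq b(g)+b(f)$. If $f$ preserves finite filtrations, then $b(f)\leq\sum_t b(\operatorname{gr}_tf)$.

An \emph{$\N$-bundle} of rank $r$ is a bundle with fiber $(L^2\N)^r$ and holomorphic transition functions with values in $GL_r(\N)$, acting on the left. It is equipped with a metric, given locally by a smooth function with values in the positive invertible elements of $M_r(\N)$. A morphism of $\N$-bundles is given locally by a holomorphic function with values in matrices over $\N$. Smoothness and holomorphy of these functions refer to the operator norm. An $\N$-bundle $\cur{V}$ has a Chern connection $\nabla$. Its Dolbeault complex $A(\cur{V})$ of smooth $(0,\bullet)$-forms is a complex of right $\N$-modules, and we set
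\[
h^i_\N(\cur{V})=\dim_\N H^i(A(\cur{V})).
\]
The operator $\dbar+\dbar^*$ on $A(\cur{V})$ is locally an ordinary elliptic operator, acting on functions with values in a Hilbert space, plus a smooth term of order zero. So essential self-adjointness, elliptic regularity and the Bochner formulas hold with their usual proofs.

Let $\cur{T}=X\times L^2\N$ be the trivial $\N$-bundle, and let $E$ be an ordinary holomorphic vector bundle. Hodge theory gives $H^i(A(E\otimes\cur{T}))=H^i(X,E)\otimes L^2\N$. Therefore
\begin{equation}\label{trivial}
b\big(A(E)\otimes_\C\N\to A(E\otimes\cur{T})\big)=0,\qquad h^i_\N(E\otimes\cur{T})=h^i(X,E).
\end{equation}

Let $\sigma\colon\cur{V}\to\cur{W}$ be a morphism of $\N$-bundles of the same rank $r$. We denote by $\sigma_\M$ the induced map $A(\cur{V}\otimes\M)\to A(\cur{W}\otimes\M)$, and we measure the small singular values of $\sigma$ by
\[
n_\sigma(x,\epsilon)=\Tr\mathbf{1}_{[0,\epsilon]}(|\sigma(x)|),\qquad n_\sigma(\epsilon)=\int_X n_\sigma(x,\epsilon)\,\omega^d.
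\]
Since $M_r(\N)$ is finite, $|\sigma(x)|$ and $|\sigma(x)^*|$ are unitarily equivalent and give the same function $n_\sigma$.

\begin{Lemma}\label{witten}
Suppose that $\nabla\sigma$ and the curvatures of $\cur{V}$ and $\cur{W}$ have operator norm at most $B$. There is a constant $C$, depending only on $X$, $r$ and $B$, such that
\[
b(\sigma_\M)\leq Cm^d\,n_\sigma(Cm^{-1/2}).
\]
\end{Lemma}

\begin{proof}
The cone of $\sigma_\M$ is isomorphic to the cone of $m\sigma_\M$. The latter consists of the smooth sections of
\[
\cur{S}=\Lambda^{0,\bullet}\otimes\M\otimes(\cur{V}\oplus\cur{W}),
\]
with differential $\delta(v,w)=(-\dbar v,\dbar w+m\sigma v)$. Put $D=\dbar+\dbar^*$ and
\[
S=\begin{pmatrix}0&\sigma^*\\ \sigma&0\end{pmatrix},\qquad
Q=\delta+\delta^*=\begin{pmatrix}-D&0\\0&D\end{pmatrix}+mS.
\]
Let $Z$ be the spectral subspace of $Q^2$ for the interval $[0,1]$. It is a subcomplex consisting of smooth sections. The complex of smooth sections orthogonal to $Z$ is contracted by $\delta^*Q^{-2}$. All these operators are $\N$-linear, so $b(\sigma_\M)\leq\dim_\N Z$.

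We have $Q^2=D^2+m^2S^2+mT$, where the entries of $T$ are $[D,\sigma]$ and $-[D,\sigma^*]$. These have order zero and are bounded in terms of $B$. The Weitzenb\"ock formula says that $2D^2-\nabla^*\nabla$ has order zero and norm $O(m)$. Thus every $\xi\in Z$ satisfies
\begin{equation}\label{low}
\|\nabla\xi\|^2\leq C_1m\|\xi\|^2,\qquad \|S\xi\|^2\leq C_1m^{-1}\|\xi\|^2.
\end{equation}

Let $0<\eta<1$ be a small constant, and put $\rho=\eta m^{-1/2}$ and $\epsilon=\eta^{-1}m^{-1/2}$. Cover $X$ by geodesic balls $U_j$ of radius $\rho$, with multiplicity bounded independently of $\rho$. Trivialize $\cur{S}$ on $U_j$ by radial parallel transport. In this trivialization the connection form is $O(m\rho)$, and $S$ varies by $O(\rho)$. Choose $y_j\in U_j$ such that $n_\sigma(y_j,\epsilon)$ is at most the average of $n_\sigma(\cdot,\epsilon)$ over $U_j$. Let $p_j=\mathbf{1}_{[0,\epsilon]}(|S(y_j)|)$, acting on the fiber of $\cur{S}$.

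For $\xi\in Z$, let $\xi_j$ be its average over $U_j$. The Poincar\'e inequality and \eqref{low} give
\[
\sum_j\|\xi-\xi_j\|_{U_j}^2\leq C\rho^2\big(\|\nabla\xi\|^2+m^2\rho^2\|\xi\|^2\big)\leq C_2\eta^2\|\xi\|^2.
\]
Since $S(y_j)$ commutes with averaging, we also have
\[
\sum_j\|S(y_j)\xi_j\|_{U_j}^2\leq\sum_j\|S(y_j)\xi\|_{U_j}^2\leq C\big(\|S\xi\|^2+\rho^2\|\xi\|^2\big)\leq C_2m^{-1}\|\xi\|^2.
\]
Here $C_2$ does not depend on $\eta$, so we may fix $\eta$ with $2C_2\eta^2<1$. Suppose that $p_j\xi_j=0$ for all $j$. Then $\|\xi_j\|_{U_j}\leq\epsilon^{-1}\|S(y_j)\xi_j\|_{U_j}$, and
\[
\|\xi\|^2\leq\sum_j\big(\|\xi-\xi_j\|^2_{U_j}+\|\xi_j\|^2_{U_j}\big)\leq 2C_2\eta^2\|\xi\|^2.
\]
This forces $\xi=0$. So the $\N$-linear map $\xi\mapsto(p_j\xi_j)_j$ is injective on $Z$, and
\[
\dim_\N Z\leq\sum_j\Tr p_j=2^{d+1}\sum_jn_\sigma(y_j,\epsilon)\leq C\rho^{-2d}n_\sigma(\epsilon).\qedhere
\]
\end{proof}

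An ordinary morphism that is invertible at one point is invertible away from a divisor. The next lemma is our substitute for this fact.

\begin{Lemma}\label{onepoint}
If $\sigma$ is invertible at a point $x_0$, then $b(\sigma_\M)=O(m^d/\log m)$. The constant depends only on $X$, $r$, and a bound $B\geq 1$ for $\sigma$, $\nabla\sigma$, $\sigma(x_0)^{-1}$ and the two curvatures.
\end{Lemma}

\begin{proof}
Let $\varphi(x)=\Tr\log|\sigma(x)|$, the logarithm of the Fuglede--Kadison determinant. If $F$ is a holomorphic function of one variable with values in $M_r(\N)$, and $t>0$, then
\[
\partial_z\partial_{\bar z}\Tr\log(F^*F+t)=t\Tr\big((F^*F+t)^{-1}F'^*(FF^*+t)^{-1}F'\big)\geq0.
\]
Letting $t$ decrease to $0$ recovers Brown's theorem \cite{Bro} that $\Tr\log|F|$ is subharmonic. The determinant is multiplicative \cite{FK}. So in local holomorphic frames $\varphi$ is a plurisubharmonic function plus two smooth terms coming from the metrics. The complex Hessians of these terms are constant multiples of the traces of the curvatures. Hence $\sqrt{-1}\partial\dbar\varphi\geq-C\omega$.

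We have $\varphi\leq r\log B$ and $\varphi(x_0)\geq-r\log B$. Green's formula bounds $\sup\varphi$ minus the mean of $\varphi$ by a constant, so $\int_X(r\log B-\varphi)\,\omega^d\leq C$. For $\epsilon<1$ we also have
\[
r\log B-\varphi(x)\geq n_\sigma(x,\epsilon)\log(1/\epsilon).
\]
Thus $n_\sigma(\epsilon)\leq C/\log(1/\epsilon)$. Since $n_\sigma$ is bounded, the result follows from Lemma \ref{witten}.
\end{proof}

\section{Sections from the Universal Cover}\label{cover}

In this section $X$ is spherically rational. After scaling $\omega$, we may assume that its periods on spheres are integers. Let $\pi\colon\widetilde{X}\to X$ be the universal cover, with deck group $\Gamma$. By the Hurewicz theorem $\pi^*\omega$ is integral. So for each $k\geq1$ there is a Hermitian holomorphic line bundle $\cur{A}$ on $\widetilde{X}$ with Chern form $k\pi^*\omega$. It is unique up to isomorphism because $\widetilde{X}$ is simply connected. Let $G$ be the group of holomorphic isometric automorphisms of $\cur{A}$ that cover deck transformations. By uniqueness, it is a central extension
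\[
1\to U(1)\to G\to\Gamma\to1.
\]
We write $\bar g$ for the image of $g\in G$, and choose a lift $g_\gamma$ of each $\gamma\in\Gamma$.

\begin{Lemma}\label{peak}
Let $E$ be a Hermitian holomorphic vector bundle on $X$ and let $e\geq 1$. The following holds for all large $k$. Let $Z\subset X$ have at most $e$ points, let $y\in\pi^{-1}(Z)$, and let $v$ be in the fiber of $\pi^*E\otimes\cur{A}$ at $y$. Then $\pi^*E\otimes\cur{A}$ has a holomorphic $L^1$ section $s$ with $s(y)=v$ that vanishes at all other points of $\pi^{-1}(Z)$.
\end{Lemma}

\begin{proof}
Choose a smooth compactly supported function $\chi\geq0$ on $\widetilde{X}$ whose translates sum to $1$. Put $f=K\sum_\gamma|\gamma|\,\chi\circ\gamma^{-1}$, where $|\gamma|$ is a word length. Near any point only boundedly many terms occur, and their word lengths differ by a bounded amount. So $\partial\dbar f$ is bounded. As $\Gamma$ grows at most exponentially, we can fix $K$ such that $e^{-2f}$ is integrable.

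For $x\in X$, choose $\psi_x\leq0$, smooth away from $x$ and equal to $d\log|z|^2$ in coordinates near $x$. We can arrange that $\sqrt{-1}\partial\dbar\psi_x\geq-C\omega$ with $C$ independent of $x$. Put $\psi=\sum_{x\in Z}\pi^*\psi_x$. For large $k$, independently of $Z$, the bundle $\pi^*(E\otimes K_X^{-1})\otimes\cur{A}$ with the weight $e^{2f-\psi}$ has Nakano curvature at least $\pi^*\omega$.

Let $s_0$ be a smooth compactly supported section that is holomorphic near $y$, takes the value $v$ there, and has no other point of $\pi^{-1}(Z)$ in its support. The $L^2$ existence theorem on the complete K\"ahler manifold $\widetilde{X}$ \cite{Dem82} gives a section $s_1$ with
\[
\dbar s_1=\dbar s_0,\qquad\int_{\widetilde{X}}|s_1|^2e^{2f-\psi}<\infty.
\]
The poles of $\psi$ force $s_1$ to vanish on $\pi^{-1}(Z)$. By Cauchy--Schwarz it is integrable. Take $s=s_0-s_1$.
\end{proof}

We now choose the algebra. Let $\Theta$ be the set of functions $\theta\colon G\to U(1)$ with $\theta(zg)=z^{-1}\theta(g)$ for $z\in U(1)$, taken up to constant factors. It is a torsor under the compact group $U(1)^\Gamma/U(1)$, so it carries a Haar probability measure. The formula $(g\theta)(h)=\theta(g^{-1}h)$ defines a measure-preserving action of $\Gamma$ on $\Theta$. Let $\mathbf{D}$ be the unit disc with normalized area measure, and set
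\[
\Omega=\Theta\times\mathbf{D}^{\Gamma\times\mathbf{N}},\qquad\N=L^\infty(\Omega)\rtimes\Gamma,
\]
where $\Gamma$ acts on the second factor by the shift. The trace of $\N$ restricts to the expectation on $L^\infty(\Omega)$. Denote the canonical unitaries of the crossed product by $\lambda_\gamma$. Denote the disc coordinates by $c_{\gamma,j}$, so that $\lambda_\gamma c_{1,j}\lambda_\gamma^{-1}=c_{\gamma,j}$.

Define $w_g\in L^\infty(\Omega)$ by $w_g(\theta)=\theta(g)/\theta(1)$. Then $\lambda_{\bar g}w_h\lambda_{\bar g}^{-1}$ is the function $\theta(gh)/\theta(g)$. It follows that
\[
u_g=w_g\lambda_{\bar g}
\]
is a homomorphism from $G$ to the unitary group of $\N$, with $u_z=z^{-1}$ for $z\in U(1)$. The action $g\otimes u_g$ on $\cur{A}\otimes L^2\N$ therefore factors through $\Gamma$. We obtain two $\N$-bundles of rank one on $X$:
\[
\cur{P}=(\cur{A}\otimes L^2\N)/\Gamma,\qquad\cur{P}_0=(\widetilde{X}\times L^2\N)/\Gamma.
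\]
In the second quotient $\gamma$ acts on $L^2\N$ by $\lambda_\gamma$. The bundle $\cur{P}_0$ is flat, and $\cur{P}$ has Chern curvature $k\omega\cdot\mathrm{id}$. For a fixed vector bundle $E$ and large $k$, the Bochner--Kodaira--Nakano inequality makes the Laplacian of $E\otimes\cur{P}$ invertible in positive degrees. So
\begin{equation}\label{vanish}
H^q(A(E\otimes\cur{P}))=0\qquad\text{for }q>0.
\end{equation}

Let $s$ be a holomorphic $L^1$ section of $\pi^*E\otimes\cur{A}$. For every compact set $U\subset\widetilde{X}$, the Cauchy estimates give
\begin{equation}\label{summable}
\sum_{\gamma\in\Gamma}\sup_{\gamma U}\big(|s|+|\nabla s|\big)\leq C_U\|s\|_{L^1}.
\end{equation}
Hence the Poincar\'e series
\[
\Pi(s)=\sum_{\gamma\in\Gamma}(g_\gamma s)\otimes u_{g_\gamma}
\]
converges locally uniformly in operator norm. Its terms do not depend on the lifts, and they are permuted by $\Gamma$. So it defines a morphism $\cur{T}\to E\otimes\cur{P}$. For a section as in Lemma \ref{peak}, only one term survives at $y$:
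\begin{equation}\label{value}
\Pi(s)(y)=v\otimes1.
\end{equation}
In that case $\Pi(s)$ also vanishes at the points of $Z$ other than $\pi(y)$.

These morphisms can be used in Lemma \ref{onepoint}. To prove continuity we will twist about $m$ times in succession, and this requires a smaller error. We obtain it from a second series, whose coefficients commute.

\begin{Lemma}\label{step}
Let $\cur{B}$ be a line bundle on $X$. For every sufficiently large fixed $k$,
\[
h^i_\N(\cur{B}\otimes\cur{P}\otimes\M)=h^i_\N(\cur{P}\otimes\M)+O(m^{d-1}).
\]
\end{Lemma}

\begin{proof}
Let $U\subset\widetilde{X}$ be a compact set with $\pi(U)=X$. By Lemma \ref{peak} and compactness, there are holomorphic $L^1$ sections $s_1,\dots,s_p$ of $\pi^*\cur{B}\otimes\cur{A}$ with $\max_j|s_j|\geq a>0$ on $U$. The series
\[
\sigma=\sum_{\gamma,j}(g_\gamma s_j)\otimes u_{g_\gamma}c_{1,j}\lambda_\gamma^{-1}=\sum_{\gamma,j}(g_\gamma s_j)\otimes w_{g_\gamma}c_{\gamma,j}
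\]
converges by \eqref{summable}. The first expression shows that it defines a morphism $\cur{P}_0\to\cur{B}\otimes\cur{P}$. The second shows that its coefficients lie in $L^\infty(\Omega)$. Thus, for $y\in U$, the number $n_\sigma(\pi(y),\epsilon)$ is the probability that $|\sigma(y)|\leq\epsilon$.

Choose $j$ with $|s_j(y)|\geq a$, and fix all coordinates of $\Omega$ except $c_{1,j}$. The condition $|\sigma(y)|\leq\epsilon$ confines $c_{1,j}$ to a disc of radius at most $\epsilon/a$. Hence $n_\sigma(\epsilon)=O(\epsilon^2)$, and Lemma \ref{witten} gives
\[
h^i_\N(\cur{B}\otimes\cur{P}\otimes\M)=h^i_\N(\cur{P}_0\otimes\M)+O(m^{d-1}).
\]
All these dimensions are finite, by Lemma \ref{witten} for the zero morphism. Comparing with the same equality for $\cur{B}=\cur{O}_X$ proves the lemma.
\end{proof}

\section{Twisting by a Coherent Complex}\label{complexes}

We first discard contributions from proper analytic subsets. Demailly \cite[Lemma 2.1]{Dem10} proved that, on any compact complex manifold,
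\begin{equation}\label{support}
h^i(X,\cur{F}\otimes\M)=O(m^{\dim\supp\cur{F}})
\end{equation}
for a coherent sheaf $\cur{F}$. The hypercohomology spectral sequence extends this to $\Db(\cur{O}_X)$. Call a morphism in this category a \emph{generic isomorphism} if its cone has nowhere dense support. As in \cite{Li}, such a morphism changes $h^i(-\otimes\M)$ by $O(m^{d-1})$.

\begin{Lemma}\label{locfree}
Let $X$ be a compact complex manifold and $\cur{F}^\bullet\in\Db(\cur{O}_X)$. There are a projective modification $\mu\colon X'\to X$ with $X'$ smooth and a generic isomorphism $\cur{E}^\bullet\to L\mu^*\cur{F}^\bullet$, where $\cur{E}^\bullet$ has locally free cohomology sheaves.
\end{Lemma}

\begin{proof}
The conclusion is preserved by further modifications. After blowing up, we may therefore assume that any given cone with nowhere dense support is supported on an effective divisor $\Delta$. If $\cur{C}^\bullet$ is supported on $\Delta$, then $\cur{C}^\bullet\to\cur{C}^\bullet(n\Delta)$ is zero for large $n$. This is clear for a sheaf, and follows in general by induction using truncation triangles. Consequently, if $E$ is a vector bundle, every morphism $E[j]\to\cur{C}^\bullet$ vanishes on $E(-n\Delta)[j]$.

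Suppose first that $\cur{F}^\bullet$ is a sheaf $\cur{G}$. By flattening \cite{Hir} and resolution of singularities, choose $\mu$ such that $E=\mu^*\cur{G}/\text{torsion}$ is locally free. Apply the preceding remark to the cone of $L\mu^*\cur{G}\to E$. It shows that $E(-n\Delta)\to E$ lifts to $L\mu^*\cur{G}$, and the lift is a generic isomorphism.

In general, let $t$ be the top degree of $\cur{F}^\bullet$ and put $\cur{G}=\cur{H}^t(\cur{F}^\bullet)$. By induction, on a common modification we have generic isomorphisms
\[
\cur{E}_1^\bullet\to L\mu^*\tau_{<t}\cur{F}^\bullet,\qquad E\to L\mu^*\cur{G}.
\]
After replacing $E$ by $E(-n\Delta)$, the composite $E[-t]\to L\mu^*\tau_{<t}\cur{F}^\bullet[1]$ lifts to $\cur{E}_1^\bullet[1]$. Complete the lift to a triangle $\cur{E}_1^\bullet\to\cur{E}^\bullet\to E[-t]\to\cur{E}_1^\bullet[1]$. The resulting map of triangles gives a generic isomorphism $\cur{E}^\bullet\to L\mu^*\cur{F}^\bullet$. The cohomology of $\cur{E}_1^\bullet$ lies in degrees less than $t$, so that of $\cur{E}^\bullet$ is locally free.
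\end{proof}

Suppose that $\cur{E}^\bullet\in\Db(\cur{O}_X)$ has locally free cohomology sheaves $E_t$. Then it is represented by the sum over $t$ of the sheaves of smooth $(0,\bullet)$-forms with values in $E_t[-t]$, with a differential $\dbar+\beta$. Here $\beta$ is linear over forms in the graded sense and strictly lowers $t$. To see this, suppose that such a model has been built for $\tau_{<t}\cur{E}^\bullet$. The connecting map $E_t[-t]\to\tau_{<t}\cur{E}^\bullet[1]$ is a hypercohomology class of $E_t^\vee\otimes\tau_{<t}\cur{E}^\bullet$. The model consists of fine sheaves, so this class is represented by a global cocycle, which supplies the next components of $\beta$.

For a vector bundle or an $\N$-bundle $\cur{V}$, we obtain a complex
\[
K(\cur{V})=\Big(\bigoplus_tA(E_t\otimes\cur{V})[-t],\ \dbar+\beta\Big).
\]
It is filtered by the subcomplexes $K_{\leq t}(\cur{V})$ formed by the summands of index at most $t$. For an ordinary bundle $\cur{V}$ it computes $H^\bullet(X,\cur{E}^\bullet\otimes\cur{V})$.

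\begin{Lemma}\label{compare}
Let $X$ be compact K\"ahler and let $\cur{E}^\bullet$ be as above. Let $V$ be a vector bundle, and let $\sigma\colon V\otimes\cur{T}\to\cur{W}$ be a morphism of $\N$-bundles that is invertible at one point. Then
\[
h^i(X,\cur{E}^\bullet\otimes V\otimes\M)=\dim_\N H^i(K(\cur{W}\otimes\M))+O(m^d/\log m).
\]
\end{Lemma}

\begin{proof}
The morphism $\sigma$ induces a filtered map $K(V\otimes\M)\otimes_\C\N\to K(\cur{W}\otimes\M)$. On the graded piece of index $t$, it is the inclusion in \eqref{trivial} followed by $(\mathrm{id}_{E_t}\otimes\sigma)_\M$. Apply Lemma \ref{onepoint} to each piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Take $\mu$ as in Lemma \ref{locfree}. The manifold $X'$ is spherically rational, and $R\mu_*\cur{O}_{X'}=\cur{O}_X$. By the projection formula and \eqref{support}, we may assume that $\cur{F}^\bullet=\cur{E}^\bullet$ has locally free cohomology sheaves $E_t$, of ranks $r_t$. Fix $k$ so large that Lemma \ref{peak} and \eqref{vanish} apply to $\cur{O}_X$ and to every $E_t$.

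By \eqref{value}, there is a morphism $\cur{T}\to\cur{P}$ that is invertible at one point. Lemma \ref{compare} gives
\begin{equation}\label{first}
h^i(X,\cur{E}^\bullet\otimes\M)=\dim_\N H^i(K(\cur{P}\otimes\M))+O(m^d/\log m).
\end{equation}

Next, letting $v$ run through a basis in \eqref{value}, we obtain morphisms $\sigma_t\colon\cur{T}^{\oplus r_t}\to E_t\otimes\cur{P}$ that are invertible at one point. Each column of $\sigma_t$, applied to $1\in L^2\N$, is a holomorphic section of $E_t\otimes\cur{P}$. By \eqref{vanish}, the complex $K_{\leq t-1}(\cur{P})$ has no cohomology in degree $t+1$. So the $j$-th column lifts to a cocycle $\zeta_{t,j}$ of degree $t$ in $K_{\leq t}(\cur{P})$. These cocycles define a filtered map of complexes of $\N$-modules
\[
\Sigma\colon\bigoplus_tA(\M)[-t]\otimes_\C\N^{r_t}\to K(\cur{P}\otimes\M),\qquad\alpha\otimes(a_j)_j\mapsto\sum_j(\zeta_{t,j}a_j)\wedge\alpha.
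\]
Its graded pieces are, up to sign, the inclusions in \eqref{trivial} followed by $(\sigma_t)_\M$. Hence $b(\Sigma)=O(m^d/\log m)$ by Lemma \ref{onepoint}. The $i$-th cohomology of the source of $\Sigma$ has dimension $\sum_tr_th^{i-t}(X,\M)$. Together with \eqref{first}, this proves the theorem.
\end{proof}

In particular, as in the algebraic setting of \cite{Li}, the sequence $h^i(X,\cur{F}^\bullet\otimes\cur{L}^{\otimes m})/m^d$ converges as soon as all the sequences $h^s(X,\cur{L}^{\otimes m})/m^d$ do.

\section{Numerical Invariance and Continuity}\label{invariance}

\subsection{Flat line bundles}

Replacing $\cur{L}$ by $\cur{L}\otimes F$ twists $\cur{L}^{\otimes m}$ by $F^{\otimes m}$, which varies with $m$. We therefore need an estimate that is uniform over all unitary flat line bundles.

\begin{Lemma}\label{flat}
Let $a\colon X\to Y$ be a holomorphic map of compact K\"ahler manifolds, with $\dim X=d$ and $Y$ spherically rational. Construct $\cur{P}$ on $Y$ with $k$ large. Then
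\[
h^i(X,\M\otimes a^*F)=h^i_\N(a^*\cur{P}\otimes\M)+O(m^d/\log m),
\]
uniformly over unitary flat line bundles $F$ on $Y$.
\end{Lemma}

\begin{proof}
Fix $x_0\in X$. Take a section $s$ of $\cur{A}$ as in Lemma \ref{peak}, with $Z=\{a(x_0)\}$ and $|v|=1$. The pullback of $F$ to the universal cover of $Y$ is trivial as a Hermitian holomorphic bundle. So the same $s$ can be viewed as a section of $\pi^*F^{-1}\otimes\cur{A}$, and its Poincar\'e series is a morphism $\sigma_F\colon\cur{T}\to F^{-1}\otimes\cur{P}$. By \eqref{summable}, both $\sigma_F$ and $\nabla\sigma_F$ are bounded independently of $F$. By \eqref{value}, $\sigma_F$ is unitary at $a(x_0)$. The curvatures do not depend on $F$. Now apply Lemma \ref{onepoint} to $a^*\sigma_F$ and the line bundle $\M\otimes a^*F$, and use \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pic0}]
Let $a\colon X\to Y$ be the Albanese map. The torus $Y$ is spherically rational because $\pi_2(Y)=0$. Two line bundles on $X$ with the same integral Chern class differ by $a^*F$ for some unitary flat $F$. Lemma \ref{flat}, applied to $F^{\otimes m}$ and to $\cur{O}_Y$, gives
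\[
h^i(X,(\cur{L}\otimes a^*F)^{\otimes m})=h^i(X,\cur{L}^{\otimes m})+O(m^d/\log m).\qedhere
\]
\end{proof}

\subsection{Continuity on the N\'eron--Severi space}

\begin{proof}[Proof of Theorem \ref{continuity}]
Choose line bundles $\cur{B}_1,\dots,\cur{B}_p$ whose classes form a basis of the lattice $c_1(\Pic X)\subset H^{1,1}(X,\R)$. Fix $k$ so large that Lemma \ref{step} applies to each $\cur{B}_j$ and Lemma \ref{flat} applies to the identity map of $X$. We can write
\[
\M'=\M''\otimes F,\qquad\M''=\M\otimes\bigotimes_j\cur{B}_j^{\otimes n_j},\qquad\sum_j|n_j|\leq C\|c_1(\M)-c_1(\M')\|.
\]
Here $F$ has zero real Chern class, so it is unitary flat. We pass from $\M$ to $\M''$ in $\sum_j|n_j|$ steps, through line bundles of norm $O(m)$. By Lemma \ref{step},
\[
|h^i_\N(\cur{P}\otimes\M)-h^i_\N(\cur{P}\otimes\M'')|\leq Cm^{d-1}\sum_j|n_j|.
\]
By Lemma \ref{flat}, the two terms on the left are within $O(m^d/\log m)$ of $h^i(X,\M)$ and $h^i(X,\M')$ respectively. This proves \eqref{lip}.

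For $\alpha\in\NS(X)_\R$, choose line bundles $\M_1,\M_2,\dots$ with $c_1(\M_m)/m\to\alpha$, and put
\[
\widehat{h}^i(X,\alpha)=\limsup_{m\to\infty}\frac{h^i(X,\M_m)}{m^d/d!}.
\]
This is finite by \eqref{support}, and independent of the sequence by \eqref{lip}. It therefore agrees with the function in \cite[Definition 1.5]{Dem10}. Taking $\M_m=\cur{L}^{\otimes m}$ shows that $\widehat{h}^i(X,c_1(\cur{L}))=\widehat{h}^i(X,\cur{L})$. The estimate \eqref{lip} also gives
\[
|\widehat{h}^i(X,\alpha)-\widehat{h}^i(X,\alpha')|\leq C\max(\|\alpha\|,\|\alpha'\|)^{d-1}\|\alpha-\alpha'\|.
\]
Finally, for $t>0$ the sequence $\M_{\lceil tm\rceil}$ computes $\widehat{h}^i(X,t\alpha)$, so $\widehat{h}^i(X,t\alpha)\leq t^d\,\widehat{h}^i(X,\alpha)$. The same inequality for $t^{-1}$ and $t\alpha$ gives equality.
\end{proof}

\subsection{Generically finite maps}

A finite quotient of a spherically rational manifold need not have a spherically rational resolution. The results nevertheless descend, because the bundle $\cur{P}$ can be pushed forward.

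\begin{Theorem}\label{descent}
Let $f\colon Y\to X$ be a surjective generically finite map of degree $e$ between compact K\"ahler manifolds, with $Y$ spherically rational. For $\cur{F}^\bullet\in\Db(\cur{O}_X)$ we have
\[
h^i(Y,Lf^*\cur{F}^\bullet\otimes f^*\M)=e\cdot h^i(X,\cur{F}^\bullet\otimes\M)+O(m^d/\log m).
\]
In particular, the conclusions of Theorems \ref{formula} and \ref{continuity} hold on $X$.
\end{Theorem}

\begin{proof}
Choose $\mu\colon X'\to X$ and $\cur{E}^\bullet$ as in Lemma \ref{locfree}. By \cite{Hir}, we may also assume that the strict transform $f'\colon Y'\to X'$ of $f$ is flat, and hence finite. Let $\nu\colon Y'\to Y$ be the induced modification. The sheaf $V=f'_*\cur{O}_{Y'}$ is locally free of rank $e$.

Construct $\cur{P}$ on $Y$ with $k$ large, and put $\cur{W}=f'_*\nu^*\cur{P}$. The bundle $\nu^*\cur{P}$ is trivial near each fiber of $f'$. Its transition functions, expanded in power series in coordinates on $Y$, act on $V\otimes\N$ by holomorphic matrices over $\N$. So $\cur{W}$ is an $\N$-bundle of rank $e$, once we give it a metric by a partition of unity.

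Let $x\in X'$ be a general point, and let $y_1,\dots,y_e\in Y$ be the points over it. Lemma \ref{peak} and \eqref{value} give morphisms $\sigma_j\colon\cur{T}\to\cur{P}$ that are invertible at $y_j$ and vanish at the other $y_l$. The tuple $(\sigma_j)_j$ and the sum $\sum_j\sigma_j$ induce morphisms
\[
\cur{T}^{\oplus e}\to\cur{W},\qquad V\otimes\cur{T}\to\cur{W},
\]
both invertible at $x$. Applying Lemma \ref{compare} to each gives
\[
h^i(X',\cur{E}^\bullet\otimes V\otimes\mu^*\M)=e\cdot h^i(X',\cur{E}^\bullet\otimes\mu^*\M)+O(m^d/\log m).
\]
The map $Rf_*\cur{O}_Y\to R\mu_*V$ is a generic isomorphism. So the projection formula and \eqref{support} turn this into the stated equality.

To obtain the estimates of Theorems \ref{formula} and \ref{continuity} on $X$, apply them to the pullbacks on $Y$ and divide by $e$. The remaining assertions of Theorem \ref{continuity} were deduced from \eqref{lip} and \eqref{support} alone.
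\end{proof}

\begin{thebibliography}{Dem10}

\bibitem[Bro86]{Bro} L.~G. Brown, \emph{Lidskii's theorem in the type II case}, in: Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123 (1986), 1--35.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem[Dem85]{Dem85} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem[Dem10]{Dem10} J.-P. Demailly, \emph{Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann}, Milan J. Math. 78 (2010), 265--277. Numbering as in arXiv:1003.5067.

\bibitem[FK52]{FK} B. Fuglede and R.~V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. 55 (1952), 520--530.

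\bibitem[Gro91]{Gro} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem[Hir75]{Hir} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.

\bibitem[Kol95]{Kol} J. Koll\'ar, \emph{Shafarevich Maps and Automorphic Forms}, Princeton University Press, 1995.

\bibitem[K\"ur06]{Kur} A. K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. 128 (2006), 1475--1519.

\bibitem[Li26]{Li} W. Li, \emph{Asymptotic cohomological functions and volumes on proper schemes}, arXiv:2607.09021 (2026).

\bibitem[L\"uc02]{Luck} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[Voi04]{Voi} C. Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. 157 (2004), 329--343.

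\bibitem[Wit82]{Wit} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\end{thebibliography}

\end{document}
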